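\documentclass[a4paper,11pt,reqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\title{Necessary and sufficient conditions for a birth and death process to come down from infinity at a deterministic speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary birth and death process which comes down from infinity and is eventually absorbed. We give necessary and sufficient conditions on its rates for it to be equivalent to a deterministic function at small times, in probability or almost surely, and for it to have Gaussian fluctuations. When a speed exists, it is the inverse of the mean hitting time. The weak and strong laws of large numbers and the central limit theorem for the hitting times are characterized as well. No regularity of the rates and no bound on the ratio of births to deaths is assumed. The criteria are applied to competition models with irregular death rates and to nearly critical processes, for which an iterated logarithm separates convergence in probability from almost sure convergence.
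\end{abstract}

\section{Introduction and main results}

The aim of this paper is to decide exactly when a birth and death process started from infinity is asymptotically deterministic at small times. This behavior is familiar for populations regulated by competition and for the number of blocks of a coalescent. For general birth and death processes, sufficient conditions were obtained by Bansaye, M\'el\'eard and Richard \cite{BMR}. We replace them by conditions that are also necessary.

\medskip
Let $X$ have birth rates $\lambda_n\ge0$ and death rates $\mu_n>0$ for $n\ge1$, with $0$ absorbing. For $k\ge n\ge0$, set
\begin{equation}\label{moments}
\rho_{n,k}=\prod_{i=n+1}^k\frac{\lambda_i}{\mu_i},\qquad
m_n=\sum_{k\ge n}\frac{\rho_{n,k}}{\mu_{k+1}},\qquad
s_n=2\sum_{k\ge n}\rho_{n,k}\,m_k^2 .
\end{equation}
Our only standing assumption is that
\begin{equation}\label{H}
X\text{ is a.s. absorbed at $0$ from every initial state,\quad and\quad}\sum_{n\ge0}m_n<\infty .
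\end{equation}
The process can then be started from infinity, and it is finite at all positive times \cite[Section 2]{BMR}. We write $\p=\p_\infty$ for its law and $T_n$ for the hitting time of $n$. The successive descents from $n+1$ to $n$ are independent. The duration $\tau_n=T_n-T_{n+1}$ of such a descent has mean $m_n$ and second moment $s_n$ \cite[Proposition 2.2]{BMR}. We put
$$
a_n=\E(T_n)=\sum_{k\ge n}m_k,\qquad
\sigma_n^2=\Var(T_n)=\sum_{k\ge n}(s_k-m_k^2),\qquad
\delta_n=\sup_{k\ge n}\frac{s_k-m_k^2}{m_k},
$$
and $v(t)=\inf\{n\ge0:a_n\le t\}$. A \emph{speed} of $X$, in probability or almost surely, is a deterministic positive function $w$ such that $X(t)/w(t)\to1$ in that sense as $t\to0$.

\medskip
It is proved in \cite[Theorems 4.3 and 4.4]{BMR} that $v$ is a speed in probability in two regimes. In the fast regime, $m_n/a_n$ has a positive limit and $\lambda_n/\mu_n\to l<1$. In the gradual regime, $m_n/a_n\to0$, $\sup_n s_n/m_n^2<\infty$, $\limsup\lambda_n/\mu_n<1$ and
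\begin{equation}\label{old}
\limsup_{n\to\infty}a_{[xn]}/a_n<1\quad\text{for every }x>1,
\end{equation}
where $[\cdot]$ is the integer part. In the gradual regime the convergence is almost sure if moreover $\sum(m_n/a_n)^2<\infty$.

\medskip
Our first result (Theorem \ref{thmP}) is that $X$ has a speed in probability if and only if, for every $x>1$,
\begin{gather}
\sigma_{[xn]}=o\big(a_n-a_{[xn]}\big)\quad\text{as }n\to\infty,\tag{A}\label{A}\\
Q(n,[xn])\underset{n\to\infty}{\longrightarrow}0,\qquad\text{where }Q(n,p)=\rho_{n,p}\,m_p/m_n .\tag{B}\label{B}
\end{gather}
The speed is then equivalent to $v$. When the birth rates are positive, $Q(n,p)=\sum_{k>p}\pi_k/\sum_{k>n}\pi_k$, where $\pi$ is the reversible measure. So \eqref{B} says that the tail of $\pi$ is rapidly varying.

\medskip
The almost sure criterion also involves the Laplace transform $G_k(\theta)=\E(e^{-\theta\tau_k})$, which is given by the continued fraction
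\begin{equation}\label{G}
G_{k-1}(\theta)=\frac{\mu_k}{\mu_k+\theta+\lambda_k(1-G_k(\theta))}.
\end{equation}
For $n\le p$, let
$$
\Psi_{n,p}(\theta)=-\sum_{k=n}^{p-1}\log G_k(\theta),\qquad
L(n,p)=\min\left\{\frac{(a_n-a_p)^2}{\sigma_p^2},\ \Psi_{n,p}\Big(\frac1{\delta_p}\Big)\right\}.
$$
We cut the integers into blocks by $N_0=1$ and $N_{k+1}=\min\{n\ge2N_k:\sigma_n\le\sigma_{N_k}/2\}$. Our second result (Theorem \ref{thmAS}) is that $X$ has an almost sure speed if and only if, for every $x>1$,
\begin{gather}
\sum_{k\ge0}e^{-\ell_k(x)}<\infty,\qquad\text{where }\ell_k(x)=\min_{N_k\le n<N_{k+1}}L(n,[xn]),\tag{C}\label{C}\\
\sum_{n\ge1}\Bigg(\sum_{k=n}^{[xn]}\frac1{\rho_{n,k}}\Bigg)^{-1}<\infty,\tag{E}\label{Exc}
\end{gather}
with $1/0=\infty$ and $1/\infty=0$. For a pure death process, \eqref{B} and \eqref{Exc} always hold, $\delta_p=\max_{k>p}1/\mu_k$ and $\Psi_{n,p}(\theta)=\sum_{n<k\le p}\log(1+\theta/\mu_k)$. From now on, each of \eqref{A}, \eqref{B}, \eqref{C} and \eqref{Exc} is understood to be required for every $x>1$.

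\medskip
Our third result (Theorem \ref{thmCLT}) characterizes the processes for which $X(t)$ has Gaussian fluctuations, for some centering and scaling. Theorem \ref{thmT} gives the corresponding three criteria for $T_n$.

The criteria are usable in practice. For example, if $\limsup\lambda_n/\mu_n<1$ and the death rate per individual $\mu_n/n$ is non-decreasing, then $X(t)/v(t)\to1$ almost surely as soon as $X$ comes down from infinity. This includes $\mu_n=n\log^\gamma n$ with $\gamma>1$, for which \eqref{old} fails.

\medskip
The speed of Kingman's coalescent can be found in Aldous \cite{Aldous}, and that of $\Lambda$-coalescents in \cite{BBL}. After \cite{BMR}, the work closest to ours is that of Sagitov and France \cite{SF}, who treat pure death processes under \eqref{old} and give a weaker sufficient condition for almost sure convergence (see also Example 3 in Section \ref{secEx}). Bansaye \cite{Ban} obtains finer estimates for regularly varying death rates. Sufficient conditions are given in \cite{BCMMS} for diffusions and in \cite{FLZ} for time-changed L\'evy processes. We know of no earlier necessary and sufficient condition for the existence of a speed.

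The decomposition into descents and the comparison of $X$ with its running minimum come from \cite{BMR}. We also use the representation of passage times as sums of exponential variables, which is due to Karlin and McGregor \cite{KM} and Keilson \cite{Kei} and was extended to entrance boundaries in \cite{GMZ}. Its use to prove concentration is standard in the theory of cutoff \cite{DSC,DLP}, and Theorem \ref{thmT}(i) is an analogue of the product criterion found there. The comparison of $\delta_n$ with an inverse spectral gap is an estimate of Hardy type, as in \cite{Miclo}. Symmetrization and blocking are classical tools for strong laws \cite{Petrov}.

\medskip
Section \ref{secPre} contains estimates valid for all rates. The hitting times are studied in Section \ref{secT} and the process itself in Section \ref{secX}. Section \ref{secApp} gives applications and counterexamples.

\section{Preliminaries}\label{secPre}

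Positive constants $c,C$ may change from line to line. The variables $E_i,E_i'$ are independent exponentials with mean $1$, $\cN$ is a standard normal variable with distribution function $\Phi$, and $\Rightarrow$ denotes convergence in law. Let $X'$ be an independent copy of $X$, with hitting times $T'_n$, and set $D_n=T_n'-T_n$.

\subsection{Elementary relations}

From \eqref{moments},
\begin{equation}\label{rec}
\mu_km_{k-1}=1+\lambda_km_k,\qquad s_{k-1}=\frac{\lambda_k}{\mu_k}s_k+2m_{k-1}^2 .
\end{equation}
Hence $Q(k-1,k)=\lambda_km_k/(1+\lambda_km_k)<1$. Also $Q(n,q)=Q(n,p)Q(p,q)$ for $n\le p\le q$, and
\begin{equation}\label{sQ}
\frac{s_n}{2m_n}=\sum_{k\ge n}Q(n,k)m_k\le a_n .
\end{equation}
In particular $\delta_n$ and $\sigma_n$ are finite. Since $s_n\ge2m_n^2$, we have $m_n^2\le\Var(\tau_n)$ and $s_n\le2\Var(\tau_n)$. Therefore, for $n\le p$,
\begin{equation}\label{elem}
m_n\le\delta_n,\qquad s_n\le2\delta_nm_n,\qquad Q(n,p)(a_n-a_p)\le\delta_n,\qquad\sigma_n^2-\sigma_p^2\le\delta_n(a_n-a_p).
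\end{equation}
The function $\Psi_{n,p}(\theta)=-\log\E(e^{-\theta(T_n-T_p)})$ is non-decreasing and concave, and vanishes at $0$. Jensen's inequality and the bound $G_k(\theta)\le1-\theta m_k+\theta^2s_k/2$ give
\begin{equation}\label{Psi}
\Psi_{n,p}(\theta)\le\theta(a_n-a_p)\ \text{ for }\theta\ge0,\qquad
\Psi_{n,p}(\theta)\ge\frac\theta2(a_n-a_p)\ \text{ for }0\le\theta\le\frac1{2\delta_n}.
\end{equation}

\subsection{The law of the hitting times}

The representation below is a form of the results of \cite{KM,Kei,GMZ}. We include a proof because the birth rates may vanish and we need monotonicity in $n$.

\begin{prop}\label{spec}
There are numbers $\beta_{n,i}\ge0$, non-increasing in $n\ge0$ and in $i\ge1$, such that $\sum_i\beta_{n,i}\le a_n$ and
$$T_n-a_n\overset{\mathrm{(d)}}=\sum_{i\ge1}\beta_{n,i}(E_i-1).$$
Moreover $b_n:=\beta_{n,1}$ satisfies $\delta_n/2\le b_n\le8\delta_n$ and $b_n^2\le\sigma_n^2\le b_na_n$.
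\end{prop}

\begin{proof}
Erasing the time spent above $N$ turns $X$ into the process started from $N$ with $\lambda_N$ replaced by $0$. Its passage times $\tau_k^N$ and $T_n^N$ increase to $\tau_k$ and $T_n$ as $N\to\infty$. By Cramer's rule,
$$\E(e^{-\theta T_n^N})=\mu_{n+1}\cdots\mu_N/\det(\theta+J_n).$$
Here $J_n$ is the symmetric tridiagonal matrix indexed by $\{n+1,\dots,N\}$ with diagonal entries $\lambda_k+\mu_k$ (only $\mu_N$ for $k=N$) and off-diagonal entries $-\sqrt{\lambda_k\mu_{k+1}}$. So $T_n^N$ is distributed as $\sum_i\beta^N_{n,i}E_i$, where $\beta^N_{n,1}\ge\beta^N_{n,2}\ge\cdots$ are the inverse eigenvalues of $J_n$, followed by zeros. Cauchy's interlacing theorem gives $\beta^N_{n+1,i}\le\beta^N_{n,i}$.

As $\sum_i\beta^N_{n,i}\le a_n$, we have $\beta^N_{n,i}\le a_n/i$. Along a subsequence of $N$, all the $\beta^N_{n,i}$ therefore have limits $\beta_{n,i}$, and $\sum_i\beta^N_{n,i}(E_i-1)$ converges in $L^2$. This proves the representation. The bounds on $\sigma_n^2=\sum_i\beta_{n,i}^2$ follow. Next,
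$$\Var(\tau_k^N)=\sum_i\big((\beta^N_{k,i})^2-(\beta^N_{k+1,i})^2\big)\le2\beta^N_{k,1}\,\E(\tau_k^N),$$
which gives $\delta_n\le2b_n$ in the limit.

Finally, let $\theta=1/(8\delta_n)$, $g_k=\E(e^{\theta\tau_k^N})-1$ for $n\le k<N$, and $g_N=0$. We show by downward induction that $g_k\le\theta m_k+4\theta^2s_k$. By \eqref{elem}, this bound is at most $2\theta m_k$. Suppose that it holds for some $k>n$. By \eqref{rec},
$$y:=\frac{\theta+\lambda_kg_k}{\mu_k}\le\theta m_{k-1}+4\theta^2(s_{k-1}-2m_{k-1}^2)\le2\theta m_{k-1}\le\frac14 .$$
Summing over the number of births from $k$ before the jump to $k-1$, we get
$$g_{k-1}=\frac y{1-y}\le y+2y^2\le y+8\theta^2m_{k-1}^2,$$
which completes the induction. Hence $\E(e^{\theta T_n})\le e^{2\theta a_n}<\infty$, and this forces $\theta b_n<1$.
\end{proof}

\begin{lem}\label{tails}
Let $u\ge0$ and $n\le p\le\infty$, with $D_\infty=\sigma_\infty=b_\infty=0$.
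\begin{enumerate}[{\normalfont(i)}]
\item $\displaystyle\p\Big(\sup_{k\ge n}|T_k-a_k|\ge u\Big)\le2\exp\Big(-\frac14\min\Big\{\frac{u^2}{\sigma_n^2},\frac u{b_n}\Big\}\Big)$, and $\displaystyle\p\Big(\sup_{k\ge n}(a_k-T_k)\ge u\Big)\le e^{-u^2/(2\sigma_n^2)}$.
\item $T_n$ has a density bounded by $\sqrt2/\sigma_n$.
\item $\p(D_n-D_p>u)\ge\frac14(1-b_p^2/b_n^2)\,e^{-u/b_n}$.
\item If $\sigma_p\le\sigma_n/2$, then $\p(D_n-D_p>u)\ge c\,e^{-Cu^2/\sigma_n^2}$, with universal constants $c,C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Proposition \ref{spec} yields
\begin{equation}\label{mgf}
\log\E(e^{\theta(T_n-a_n)})\le\theta^2\sigma_n^2\quad\Big(0\le\theta\le\frac1{2b_n}\Big),\qquad
\log\E(e^{-\theta(T_n-a_n)})\le\frac{\theta^2\sigma_n^2}2\quad(\theta\ge0).
\end{equation}
Apply Doob's inequality to the exponential of the reversed martingale $(T_k-a_k)_k$, and optimize in $\theta$.

(ii) If $b_n^2\ge\sigma_n^2/2$, the density is at most $1/b_n$. Otherwise, concavity gives $\log(1+\xi^2\beta_{n,i}^2)\ge2\beta_{n,i}^2\sigma_n^{-2}\log(1+\xi^2\sigma_n^2/2)$ for all $i$. Then $|\E(e^{\mathrm i\xi T_n})|\le(1+\xi^2\sigma_n^2/2)^{-1}$, and Fourier inversion gives the bound.

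(iii) and (iv). The characteristic function of $D_n-D_p$ is $\prod_i(1+\xi^2\beta_{p,i}^2)/(1+\xi^2\beta_{n,i}^2)$. Let $\eps_i$ be independent Bernoulli variables with means $1-\beta_{p,i}^2/\beta_{n,i}^2$, where we omit the indices with $\beta_{n,i}=0$. Comparing characteristic functions, and taking all the variables independent, we find
$$D_n-D_p\overset{\mathrm{(d)}}=\sum_i\eps_i\beta_{n,i}(E_i-E_i')\overset{\mathrm{(d)}}=\sqrt{2V}\,\cN,\qquad V=\sum_i\eps_i\beta_{n,i}^2E_i .$$
For (iii), ask that the first term of the sum exceed $u$ and that the rest, which is symmetric, be nonnegative. For (iv), we have $\E(V)=\sigma_n^2-\sigma_p^2\ge3\sigma_n^2/4$ and $\E(V^2)\le3\sigma_n^4$. The Paley--Zygmund inequality gives $\p(V\ge3\sigma_n^2/8)\ge c$, and (iv) follows.
\end{proof}

\subsection{The position at a fixed time}

Let $Y(t)=\inf_{s\le t}X(s)$, so that $\{Y(t)>n\}=\{T_n>t\}$. The next lemma shows that $Q$ governs the gap between $X$ and $Y$, from both sides.

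\begin{lem}\label{pos}
The function $t\mapsto\p(X(t)\le n)$ is continuous and non-decreasing on $(0,\infty)$, with limits $0$ and $1$. For $n\le p$ and $t>0$,
\begin{gather}
Q(n,p)\,\p(X(t)>n)\le\p(X(t)>p),\label{low}\\
\p(Y(t)>p)\le\p(X(t)>p)\le\p(Y(t)>n)+Q(n,p).\label{up}
\end{gather}
\end{lem}

\begin{proof}
By stochastic monotonicity, $\p_j(X(t)>n)\le\p(X(t)>n)$ for every initial state $j$. The Markov property then shows that $\p(X(t)>n)$ is non-increasing in $t$. The limits follow from $0<T_n\le T_0<\infty$.

Put $f_k=\p(X(t)=k)$. The forward equation gives continuity, as well as
$$0\le\frac{\mathrm d}{\mathrm dt}\p(X(t)\le k)=\mu_{k+1}f_{k+1}-\lambda_kf_k .$$
Iterating, $f_{j+1}\ge\lambda_kf_k\rho_{k,j}/\mu_{j+1}$ for $j\ge k\ge1$, so that $\p(X(t)>k)\ge\lambda_km_kf_k$. This is the same as $\p(X(t)>k)\ge Q(k-1,k)\p(X(t)>k-1)$. Multiplying over $n<k\le p$ proves \eqref{low}.

The process on $\{n+1,n+2,\dots\}$ obtained by setting $\mu_{n+1}=0$ does not explode. It has the reversible law $\nu(k+1)=\rho_{n,k}/(\mu_{k+1}m_n)$, $k\ge n$. Started from $\nu$, it can be coupled so as to stay above $X$ started from $n$. Thus $\p_n(X(s)>p)\le\nu((p,\infty))=Q(n,p)$ for all $s$. The Markov property at $T_n$ and the inequality $Y\le X$ give \eqref{up}.
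\end{proof}

In particular, for $q\in(0,1)$ there are times $t_n$ with $\p(X(t_n)\le n)=q$. They tend to $0$, since $X(t)$ is finite for each $t>0$. The same holds for $Y$, because $T_n$ has a density.

\section{Limit theorems for the hitting times}\label{secT}

\begin{thm}\label{thmT}
Assume \eqref{H}. As $n\to\infty$:
\begin{enumerate}[{\normalfont(i)}]
\item $T_n/a_n\to1$ in probability if and only if $\delta_n=o(a_n)$;
\item $T_n/a_n\to1$ a.s. if and only if $\sum_{k\ge0}\exp\big(-\eps2^{-k}/\delta_{v(2^{-k})}\big)<\infty$ for every $\eps>0$;
\item $(T_n-a_n)/\sigma_n\Rightarrow\cN$ if and only if $\delta_n=o(\sigma_n)$.
\end{enumerate}
\end{thm}

As $a_n$ and $\sigma_n$ decrease, one may replace $\delta_n$ by $\Var(\tau_n)/m_n$ in (i) and (iii). In particular, the third moment assumption in \cite[Theorem 3.3(ii)]{BMR} is superfluous.

\begin{proof}
By Proposition \ref{spec}, we may replace $\delta_n$ by $b_n$ throughout.

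(i) Sufficiency follows from $\sigma_n^2\le b_na_n$. Conversely, if $T_n/a_n\to1$, then $D_n/a_n\to0$ in probability. But $\p(D_n>b_n)\ge1/(4e)$ by Lemma \ref{tails}(iii), so $b_n=o(a_n)$.

(iii) Sufficiency is Lyapunov's theorem, since $\sum_i\beta_{n,i}^3\le b_n\sigma_n^2$. Conversely, suppose that the limit is Gaussian and that $b_n\ge c\sigma_n$ along a subsequence. Lemma \ref{tails}(iii) then gives $\p(\sqrt2\,\cN>u)\ge e^{-u/c}/4$ for all $u>0$, which is false.

(ii) Let $n_k=v(2^{-k})$ and $y_k=2^{-k}/b_{n_k}\ge1$. For $\eps\le1$, Lemma \ref{tails}(i) gives
$$\p\Big(\sup_{n\ge n_k}|T_n-a_n|\ge\eps2^{-k}\Big)\le2e^{-\eps^2y_k/4}.$$
Since $a_n>2^{-k-1}$ for $n<n_{k+1}$, sufficiency follows from the Borel--Cantelli lemma.

Conversely, assume $T_n/a_n\to1$ a.s. The independent variables $D_{n_k}-D_{n_{k+1}}$ are then a.s. $o(2^{-k})$. The set $K=\{k:b_{n_{k+1}}\le\frac34b_{n_k}\}$ is infinite, because $0<b_n\to0$. By the second Borel--Cantelli lemma and Lemma \ref{tails}(iii), $\sum_{k\in K}e^{-\eps y_k}<\infty$. For $k\notin K$ we have $y_k\ge\frac32y_{k+1}\ge y_{k+1}+\frac12$. So $y_k\ge y_{k'}+(k'-k)/2$, where $k'$ is the next element of $K$, and the whole series $\sum_ke^{-\eps y_k}$ converges.
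\end{proof}

\section{Small time behavior of the process}\label{secX}

\subsection{Speed in probability}

\begin{thm}\label{thmP}
Under \eqref{H}, the following assertions are equivalent.
\begin{enumerate}[{\normalfont(i)}]
\item $X$ has a speed in probability.
\item $X(t)/v(t)\to1$ in probability as $t\to0$.
\item Conditions \eqref{A} and \eqref{B} hold.
\end{enumerate}
\end{thm}

We start with the running minimum.

\begin{prop}\label{YP}
If $Y$ has a speed in probability, then \eqref{A} holds. If \eqref{A} holds, then $Y(t)/v(t)\to1$ in probability.
\end{prop}

\begin{proof}
Fix $x>1$ and write $p=[xn]$ and $u=a_n-a_p$.

Let $w$ be a speed of $Y$, and choose $t_n$ with $\p(Y(t_n)\le[\sqrt x\,n])=1/2$. Then $w(t_n)\sim\sqrt x\,n$, since otherwise this probability would tend to $0$ or $1$ along a subsequence. Hence $\p(T_n\le t_n)\to0$ and $\p(T_p>t_n)\to0$, so that $\p(T_n<T_p')\to0$. On the other hand, Markov's inequality and Lemma \ref{tails}(iv) give
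$$\p(T_n<T'_p)=\p(T_n-T_p<D_p)\ge\p(T_n-T_p\le2u)\,\p(D_p>2u)\ge\frac c2\,e^{-4Cu^2/\sigma_p^2}.$$
This proves \eqref{A}.

Now assume that $\eta=\sigma_p/u\to0$. Then $\p(T_p>a_n)\le\eta^2\to0$. We claim that $\p(T_n\le a_p)\to0$ as well. If $\sigma_n\le\sqrt\eta\,u$, this probability is at most $\eta$ by Chebyshev's inequality. Otherwise $\sigma_p/\sigma_n<\sqrt\eta$. We then use $T_n\ge T_p$ and Lemma \ref{tails}(ii) to get, with $R=\eta^{-1/6}$,
$$\p(T_n\le a_p)\le\p(T_p<a_p-R\sigma_p)+\sqrt2\,R\,\sigma_p/\sigma_n\le3\eta^{1/3}.$$
This proves the claim. If $v(t)=n$, then $a_n\le t<a_{n-1}$. With $n'=[(n-1)/x]$, we obtain
$$\p(Y(t)>xn)\le\p(T_{[xn]}>a_n)\to0,\qquad\p(Y(t)\le n')\le\p(T_{n'}\le a_{[xn']})\to0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Let $w$ be a speed of $X$, and choose $t_n$ with $\p(X(t_n)\le[\sqrt x\,n])=1/2$. As above, $w(t_n)\sim\sqrt x\,n$. So $\p(X(t_n)>n)\to1$ and $\p(X(t_n)>[xn])\to0$, and \eqref{low} gives \eqref{B}.

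Under \eqref{B}, the processes $X$ and $Y$ have the same speeds in probability. Indeed, a speed $w$ of either one tends to infinity, and it suffices to apply \eqref{up} with $p=[xn]$, first for $n=[xw(t)]$ and then for $n=[w(t)/x^2]$. Proposition \ref{YP} now gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear.
\end{proof}

\subsection{Almost sure speed}

\begin{thm}\label{thmAS}
Under \eqref{H}, the following assertions are equivalent.
\begin{enumerate}[{\normalfont(i)}]
\item $X$ has an almost sure speed.
\item $X(t)/v(t)\to1$ a.s. as $t\to0$.
\item Conditions \eqref{C} and \eqref{Exc} hold.
\end{enumerate}
\end{thm}

We need two lemmas. The first shows that a constant in the exponent of \eqref{C} makes no difference.

\begin{lem}\label{const}
For $n\le p\le q$, we have $L(n,q)\ge L(n,p)+L(p,q)$. If the property ``$\sum_ke^{-\kappa\ell_k(x)}<\infty$ for all $x>1$'' holds for one $\kappa>0$, then it holds for every $\kappa>0$.
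\end{lem}

\begin{proof}
Both terms in the definition of $L$ are superadditive, since $\sigma_q\le\sigma_p$ and $\delta_q\le\delta_p$. So is their minimum. Let $x=y^K$ with $K$ an integer, and let $2^r>x$. For $N_k\le n<N_{k+1}$, define $n_0=n$ and $n_{i+1}=[yn_i]$. Then $n_K\le[xn]<N_{k+r+1}$, and superadditivity along $n_0,\dots,n_K$ gives $\ell_k(x)\ge K\min_{k\le j\le k+r}\ell_j(y)$. Thus the property for $\kappa$ implies the property for $\kappa/K$.
\end{proof}

\begin{lem}\label{cross}
If $n\le p\le q$ and $0\le\ell\le\min\{L(n,p),L(p,q)\}$, then $\p(T_n<T_q')\le e^{-\ell/40}$.
\end{lem}

\begin{proof}
Assume $\ell>0$, and let $1/\theta=16\max\{\delta_p,\sigma_q/\sqrt\ell\}$. By concavity, $\Psi_{n,p}(\theta)\ge\theta\delta_p\ell$. By \eqref{Psi}, $\Psi_{p,q}(\theta)\ge\theta\sigma_q\sqrt\ell/2$. Hence $\Psi_{n,q}(\theta)\ge\ell/32$. Since $\theta\le1/(2b_q)$, \eqref{mgf} gives $\log\E(e^{\theta D_q})\le\frac32\theta^2\sigma_q^2\le3\ell/512$. Therefore
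$$\p(T_n<T_q')=\p(T_n-T_q<D_q)\le e^{-\Psi_{n,q}(\theta)}\,\E(e^{\theta D_q})\le e^{-\ell/40}.\qedhere$$
\end{proof}

\begin{prop}\label{YAS}
The following assertions are equivalent.
\begin{enumerate}[{\normalfont(a)}]
\item $Y(t)/v(t)\to1$ a.s.
\item For every $x>1$, almost surely, $T'_{[xn]}\le T_n$ for all large $n$.
\item Condition \eqref{C} holds.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: {\rm(a)} is equivalent to {\rm(b)}.} Under (a), the running minimum $Y'$ of $X'$ satisfies $Y'(T_n)/n=Y'(T_n)/Y(T_n)\to1$ a.s., which gives (b).

Assume (b). By symmetry and Fubini's theorem, we can fix a realization $(t_n)$ of $(T_n')$ such that, almost surely, for every rational $x>1$, both $t_{[xn]}\le T_n$ and $T_{[xn]}\le t_n$ hold for large $n$. Let $w(t)=\inf\{n:t_n\le t\}$. For small $t$ we get $[(w(t)-1)/x]<Y(t)\le xw(t)$, so $w$ is an almost sure speed of $Y$. By Proposition \ref{YP}, $v$ is then a speed of $Y$ in probability. Hence $w\sim v$, and (a) holds.

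\medskip
\emph{Step 2: {\rm(c)} implies {\rm(b)}.} Fix $x>1$, $y=x^{1/3}$ and $r$ with $2^r>x$. For a given $k$, put $\ell=\min_{k\le j\le k+r}\ell_j(y)$, so that $L(n,[yn])\ge\ell$ for $N_k\le n\le xN_{k+1}$. By Lemma \ref{const} and the Borel--Cantelli lemma, it suffices to show that
\begin{equation}\label{block}
\p\big(T_n<T'_{[xn]}\text{ for some }n\in[N_k,N_{k+1})\big)\le Ce^{-c\ell},
\end{equation}
with $c,C$ depending only on $x$. We may assume $\ell\ge1$.

The integers of the block with $n\ge N_{k+1}/(2x)$ can be split into a bounded number of intervals $[i,j]$ with $j\le yi$. If $T_n<T'_{[xn]}$ for some $n\in[i,j]$, then $T_j<T'_{[y[yj]]}$. By Lemma \ref{cross}, this has probability at most $e^{-\ell/40}$.

It remains to consider the integers $N_k\le n<N_{k+1}/(2x)$. If there are any, then $N_{k+1}>2N_k$. The definition of $N_{k+1}$ then gives $\sigma_p>\sigma/2$, where $p=[xn]$ and $\sigma=\sigma_{N_k}$. Let $i=\lceil b_p\sqrt\ell/\sigma\rceil$, so that $1\le i\le\lceil\sqrt\ell\,\rceil$. From $L(n,p)\ge\ell$, \eqref{Psi} and $\delta_p\ge b_p/8$, we get
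$$a_n-a_p\ge\max\{\sigma_p\sqrt\ell,\ \delta_p\ell\}\ge i\sigma\sqrt\ell/16 .$$
Let $p_i$ be the first integer $q\ge N_k$ with $b_q\le i\sigma/\sqrt\ell$. Then $p\ge p_i$, and $T_n<T_p'$ implies
$$\sup_{q\ge N_k}(a_q-T_q)\ge\sigma\sqrt\ell/32\qquad\text{or}\qquad\sup_{q\ge p_i}(T'_q-a_q)\ge i\sigma\sqrt\ell/32 .$$
By Lemma \ref{tails}(i), each of these $1+\lceil\sqrt\ell\,\rceil$ events has probability at most $2e^{-c\ell}$. This proves \eqref{block}.

\medskip
\emph{Step 3: {\rm(b)} implies {\rm(c)}.} By Lemma \ref{const}, it suffices to find a universal $\kappa$ such that $\sum_ke^{-\kappa\ell_k(x)}<\infty$ for all $x>1$. Choose in each block an integer attaining $\ell_k(x)$, and split the blocks into residue classes modulo $r+2$, where $2^r>x$. We are reduced to proving that $\sum_ke^{-\kappa L(n_k,p_k)}<\infty$ whenever
\begin{equation}\label{sparse}
p_k=[xn_k]\le n_{k+1}\qquad\text{and}\qquad\sigma_{n_{k+1}}\le\sigma_{p_k}/2\qquad\text{for all }k.
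\end{equation}
Let $U_k=T_{n_k}-T_{p_k}$. The events $B_k=\{D_{p_k}-D_{n_{k+1}}>U_k\}$ are independent, and we claim that
\begin{equation}\label{BC}
\sum_k\p(B_k)<\infty .
\end{equation}
Otherwise, for any $k_0$, there is a.s. a first $k\ge k_0$ such that $B_k$ occurs. The variable $D_{n_{k+1}}$ is symmetric and independent of $B_{k_0},\dots,B_k$. So with probability at least $1/2$, some $k\ge k_0$ satisfies $D_{p_k}>U_k$, that is, $T_{n_k}<T'_{p_k}$. This contradicts (b), and the claim is proved.

As $U_k$ is independent of $D_{p_k}-D_{n_{k+1}}$, \eqref{BC} and Lemma \ref{tails}(iv) give $\sum_k\E(\exp(-CU_k^2/\sigma_{p_k}^2))<\infty$. Since $\p(U_k\le2\E(U_k))\ge1/2$, we deduce that
\begin{equation}\label{gauss}
\sum_k\exp\Big(-4C\frac{(a_{n_k}-a_{p_k})^2}{\sigma_{p_k}^2}\Big)<\infty\qquad\text{and}\qquad\sum_k\p(U_k\le\sigma_{p_k})<\infty .
\end{equation}

We turn to the second term of $L$. Let $e_k=\E(\exp(-U_k/b_{p_k}))$. For $h\in\mathbb Z$, the set $I_h=\{k:2^{-h-1}<b_{p_k}\le2^{-h}\}$ is finite. In each nonempty $I_h$, choose an index maximizing $e_k$, and list these indices as $k_1<k_2<\cdots$. Then
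$$b_{n_{k_{i+3}}}\le b_{p_{k_{i+2}}}\le b_{p_{k_i}}/2 .$$
Each of the three subsequences obtained by keeping every third $k_i$ satisfies \eqref{sparse}. Applying \eqref{BC} and Lemma \ref{tails}(iii) to them gives $\sum_ie_{k_i}<\infty$. Moreover, for every $k$,
$$\E\big(e^{-2U_k/b_{p_k}}\big)\le\p(U_k\le\sigma_{p_k})+e^{-\sigma_{p_k}/b_{p_k}}e_k\le\p(U_k\le\sigma_{p_k})+\frac{b_{p_k}}{\sigma_{p_k}}\,e_k .$$
We have $\sum_{k\in I_h}b_{p_k}/\sigma_{p_k}\le4$, because $\sigma_{p_k}$ is at least halved at each step and exceeds $2^{-h-1}$ on $I_h$. Together with \eqref{gauss}, this yields $\sum_k\exp(-\Psi_{n_k,p_k}(2/b_{p_k}))<\infty$. Finally, $\Psi_{n,p}(2/b_p)\le\Psi_{n,p}(4/\delta_p)\le4\Psi_{n,p}(1/\delta_p)$ by concavity. So $\kappa=\max\{4C,4\}$ is suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAS}]
By Theorem \ref{thmP}, any speed of $X$ is equivalent to $v$, so (i) and (ii) are equivalent. Since $v$ is non-increasing, (ii) implies $Y(t)/v(t)\to1$ a.s. Hence (ii) holds if and only if both $Y(t)/v(t)\to1$ and $X(t)/Y(t)\to1$ a.s. The first property is equivalent to \eqref{C} by Proposition \ref{YAS}.

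The second means that $M_n/n\to1$ a.s., where $M_n$ is the maximum of $X$ on $[T_{n+1},T_n)$. The $M_n$ are independent, and the gambler's ruin formula gives $\p(M_n>p)=(\sum_{k=n}^p1/\rho_{n,k})^{-1}$ for $p\ge n$. By the two Borel--Cantelli lemmas, the second property is equivalent to \eqref{Exc}.
\end{proof}

\subsection{Gaussian fluctuations}

\begin{thm}\label{thmCLT}
Under \eqref{H}, the following assertions are equivalent.
\begin{enumerate}[{\normalfont(i)}]
\item There are deterministic functions $w$ and $\gamma>0$ such that $(X(t)-w(t))/\gamma(t)\Rightarrow\cN$ as $t\to0$.
\item We have $\delta_n=o(\sigma_n)$, and there is a positive sequence $\gamma_n=o(n)$ such that
\begin{equation}\label{lin}
\frac{a_n-a_{[n+y\gamma_n]}}{\sigma_n}\underset{n\to\infty}\longrightarrow y\qquad\text{for every }y\in\mathbb R .
\end{equation}
\end{enumerate}
In this case, $(X(t)-v(t))/\gamma_{v(t)}\Rightarrow\cN$.
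\end{thm}

The implication (ii)$\Rightarrow$(i) follows the inversion used in \cite[Proposition 4.6]{BMR} and \cite[Theorem 2(iv)]{SF}. The new point there is that \eqref{elem} and \eqref{up} make any further assumption on the births unnecessary.

\begin{proof}
We write $n_y=[n+y\gamma_n]$.

\emph{{\rm(ii)} implies {\rm(i)}.} Let $n=v(t)$. By \eqref{elem} and \eqref{lin}, $|\sigma_n^2-\sigma_{n_y}^2|=o(\sigma_n\max\{\sigma_n,\sigma_{n_y}\})$, so $\sigma_{n_y}\sim\sigma_n$. Likewise $\sigma_{n-1}^2-\sigma_n^2\le\delta_{n-1}^2$ gives $\sigma_{n-1}\sim\sigma_n$, and so $0\le t-a_n\le\delta_{n-1}=o(\sigma_n)$. Therefore $(t-a_{n_y})/\sigma_{n_y}\to y$, and Theorem \ref{thmT}(iii) yields
$$\p(Y(t)\le n_y)=\p(T_{n_y}\le t)\to\Phi(y).$$
For $y<y'$, \eqref{elem} gives $Q(n_y,n_{y'})\le\delta_{n_y}/(a_{n_y}-a_{n_{y'}})\to0$. By \eqref{up} and the continuity of $\Phi$, we conclude that $\p(X(t)\le n_y)\to\Phi(y)$.

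\medskip
\emph{{\rm(i)} implies {\rm(ii)}.} For $z\in\mathbb R$, choose $t_n(z)$ with $\p(X(t_n(z))\le n)=\Phi(z)$. The distribution functions in (i) converge uniformly, so $(n-w(t_n(z)))/\gamma(t_n(z))\to z$ and
$$\frac{X(t_n(z))-n}{\gamma(t_n(z))}\Rightarrow\cN-z .$$
Set $\gamma_n=\gamma(t_n(0))$. Since $X\ge0$, we have $\gamma_n=o(n)$.

By Lemma \ref{pos}, $X(t_n(z))-n$ and $X(t_n(0))-n$ are stochastically ordered. Divide both by $\max\{\gamma(t_n(z)),\gamma_n\}$. The limits along a subsequence are $r(\cN-z)$ and $r'\cN$ with $\max\{r,r'\}=1$, and they are still ordered. Comparing their tails at $+\infty$ and $-\infty$ forces $r=r'$. Thus $\gamma(t_n(z))\sim\gamma_n$, and
$$\p(X(t_n(z))\le n_y)\to\Phi(y+z)\qquad\text{for all }y,z\in\mathbb R.$$
For $y<y'$, \eqref{low} now gives
$$\limsup_{n\to\infty}Q(n_y,n_{y'})\le\frac{1-\Phi(y'+z)}{1-\Phi(y+z)} .$$
Letting $z\to+\infty$ shows that $Q(n_y,n_{y'})\to0$. By \eqref{up}, it follows that
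\begin{equation}\label{Ty}
\p(T_{n_y}\le t_n(z))\to\Phi(y+z)\qquad\text{for all }y,z\in\mathbb R.
\end{equation}

Fix $0<\eps\le1/2$ and put $u=a_n-a_{n_\eps}$. Using \eqref{Ty} on a finite grid of values of $z$, we see that for large $n$ the distribution functions of $T_n$ and $T_{n_\eps}$ differ everywhere by at most $\eps$. The integral of this difference equals $u$. We bound the difference by $\eps$ on $[a_{n_\eps}-R\sigma_n,a_n+R\sigma_n]$ and by Chebyshev's inequality outside this interval, which gives
$$u\le\eps(u+2R\sigma_n)+2\sigma_n/R .$$
Taking $R=\eps^{-1/2}$, we get $u\le8\sqrt\eps\,\sigma_n$. Now split the sum in \eqref{sQ} at $n_\eps$ and use $\delta_n\le2\sigma_n$:
$$\frac{s_n}{2m_n}\le u+Q(n,n_\eps)\frac{s_{n_\eps}}{2m_{n_\eps}}\le\big(8\sqrt\eps+2Q(n,n_\eps)\big)\sigma_n .$$
As $\eps$ is arbitrary, $s_n/m_n=o(\sigma_n)$, and hence $\delta_n=o(\sigma_n)$.

By Theorem \ref{thmT}(iii) and \eqref{Ty} with $y=0$, we have $(t_n(z)-a_n)/\sigma_n\to z$. So \eqref{Ty} states that $(T_{n_y}-a_n)/\sigma_n\Rightarrow\cN-y$. Since also $(T_{n_y}-a_{n_y})/\sigma_{n_y}\Rightarrow\cN$, the convergence of types theorem gives \eqref{lin}.
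\end{proof}

\section{Applications and examples}\label{secApp}

We write $f\asymp g$ when $f/g$ is bounded above and below by positive constants for large $n$.

\subsection{Death rates without regular variation}

\begin{cor}\label{mono}
Assume that $\limsup\lambda_n/\mu_n<1$ and $\sum1/\mu_n<\infty$. Assume also that, for some $\alpha>1/2$ and $C>0$, we have $\mu_nn^{-\alpha}\le C\mu_kk^{-\alpha}$ whenever $1\le n\le k$. Then \eqref{H} holds and $X(t)/v(t)\to1$ a.s.
\end{cor}

\begin{proof}
We have $\rho_{n,k}\le Cq^{k-n}$ for some $q<1$. This gives \eqref{Exc}, as well as $m_n\asymp1/\mu_{n+1}$, $s_n\asymp1/\mu_{n+1}^2$ and \eqref{H}. For $n<p$, it follows that
$$\delta_p\le\frac C{\mu_{p+1}},\qquad\sigma_p^2\le\frac{Cp}{\mu_{p+1}^2},\qquad a_n-a_p\ge\frac{c(p-n)}{\mu_{p+1}},$$
where the second bound uses $\alpha>1/2$. By \eqref{G},
$$\Psi_{n,p}(1/\delta_p)\ge\sum_{n<k\le p}\log\Big(1+\frac1{\delta_p\mu_k}\Big)\ge c(p-n).$$
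So $L(n,[xn])\ge c_xn$ for large $n$. Since $N_k\ge2^k$, \eqref{C} holds.
\end{proof}

In the fast regime of \cite{BMR}, the ratio $m_{n+1}/m_n$ has a limit smaller than $1$. By \eqref{rec}, $\mu_n/\mu_{n+1}$ has the same limit, so the corollary applies. The convergence in probability in \cite[Theorem 4.3]{BMR} is therefore always almost sure.

The next result extends the central limit theorem for $X$ in \cite[Theorem 5.1]{BMR}, which requires $l=0$ and $\sum\lambda_n/(n\mu_n)<\infty$.

\begin{cor}
If $(\mu_n)$ varies regularly with index $\alpha>1$ and $\lambda_n/\mu_n\to l<1$, then $X(t)/v(t)\to1$ a.s. and
$$\sqrt{\frac{(2\alpha-1)(1-l)}{1+l}\,v(t)}\ \Big(\frac{X(t)}{v(t)}-1\Big)\Rightarrow\cN .$$
\end{cor}

\begin{proof}
Potter's bounds \cite[Theorem 1.5.6]{BGT} allow us to apply Corollary \ref{mono}. Dominated convergence in \eqref{moments} gives $m_n\sim1/((1-l)\mu_n)$ and $\Var(\tau_n)\sim m_n^2(1+l)/(1-l)$. By Karamata's theorem,
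$$\sigma_n^2\sim\frac{(1+l)\,n\,m_n^2}{(1-l)(2\alpha-1)} .$$
Thus $\delta_n=O(m_n)=o(\sigma_n)$. Since $m_k\sim m_n$ uniformly for $|k-n|=O(\sqrt n)$, \eqref{lin} holds with $\gamma_n=\sigma_n/m_n$.
\end{proof}

\subsection{Nearly critical processes}

\begin{cor}
Let $\mu_n=n^\alpha$ with $\alpha>2$, and $\lambda_n=\mu_n(1-h_n/n)$, where $(h_n)$ is non-decreasing and slowly varying with $0<h_n\le n/2$. Then \eqref{H} holds. The process has a speed in probability if and only if $h_n\to\infty$, and an almost sure speed if and only if $h_n/\log\log n\to\infty$.
\end{cor}

\begin{proof}
Since $\lambda_n\le\mu_n$, absorption is certain and $m_n\le Cn^{1-\alpha}$, which gives \eqref{H}. We have
\begin{equation}\label{rho}
\rho_{n,k}\le\Big(\frac{n+1}{k+1}\Big)^{h_n}\quad(k\ge n),\qquad\rho_{n,k}\ge e^{-2h_{2n}(k-n)/n}\quad(n\le k\le2n).
\end{equation}
If $h$ is bounded, then $m_n\asymp n^{1-\alpha}$ and $Q(n,2n)\ge c$, so \eqref{B} fails.

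Suppose that $h_n\to\infty$. Then \eqref{rho} gives $m_n\asymp n^{1-\alpha}/h_n$ and $s_n\asymp nm_n^2/h_n$. Hence, for fixed $x>1$,
$$\delta_n\asymp\frac{n^{2-\alpha}}{h_n^2},\qquad\sigma_n\asymp\frac{n^{2-\alpha}}{h_n^{3/2}},\qquad a_n-a_{[xn]}\asymp\frac{n^{2-\alpha}}{h_n}.$$
Condition \eqref{A} follows, and so does \eqref{B} by \eqref{elem}. By \eqref{Psi}, $L(n,[xn])\asymp h_n$. The ratios $N_{k+1}/N_k$ are bounded, so $\log N_k\asymp k$. By Lemma \ref{const}, \eqref{C} holds if and only if $\sum_k\exp(-\eps h_{N_k})<\infty$ for all $\eps>0$. As $h$ is monotone, this means that $h_{N_k}/\log k\to\infty$, that is, $h_n/\log\log n\to\infty$. In that case \eqref{Exc} holds too, since by \eqref{rho} its general term is $O(n^{-1}e^{-c_xh_n})$.
\end{proof}

\subsection{Processes without a speed}\label{secEx}

\emph{Example 1: \eqref{A} does not imply \eqref{B}.} Let $\mu_n=2^{n-1}$ and $\lambda_n=0$ if $n$ is a power of $2$ (including $n=1$). Otherwise let $\mu_n=n2^{n-1}$ and $\lambda_n=(n-1)2^n$. By \eqref{rec}, $m_n=2^{-n}$, so $m_n/a_n=1/2$. Since $\sigma_p\le a_p$, Condition \eqref{A} holds, and $Y(t)/v(t)\to1$ in probability. But $Q(n-1,n)=(n-1)/n$ when $n$ is not a power of $2$, so $Q(2^i,2^{i+1}-1)>1/2$. Thus \eqref{B} fails and $X$ has no speed.

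\medskip\noindent
\emph{Example 2: the exponent $1/2$ in Corollary \ref{mono} is sharp.} Let $K_0=0$ and $K_{i+1}=2^{K_i}$. Consider the pure death process with $\mu_k=K_{i+1}\sqrt k$ for $K_i<k\le K_{i+1}$. Then $\mu_k/\sqrt k$ is non-decreasing and $\sum1/\mu_k<\infty$. For $n=K_i$ large,
$$a_n-a_{2n}\le\frac{\sqrt n}{K_{i+1}},\qquad\sigma_{2n}^2\ge\frac1{K_{i+1}^2}\log\frac{2^n}{2n+1}\ge\frac{cn}{K_{i+1}^2}.$$
So \eqref{A} fails, and there is no speed even in probability.

\medskip\noindent
\emph{Example 3: Condition \eqref{old} alone is not sufficient.} Consider a pure death process with $a_n=2^{-[\log_2n]}/n$ for $n\ge1$, that is, $\mu_{n+1}=1/(a_n-a_{n+1})$. Then $\limsup a_{[xn]}/a_n\le1/x$, so \eqref{old} holds. The holding time at $2^j$ has mean at least $4^{-j}$. At $t=a_{2^{j-2}}=16\cdot4^{-j}$, we therefore have $\p(X(t)\ge4v(t))\ge e^{-16}$, and by Theorem \ref{thmP} there is no speed. Theorem 2(i) in the arXiv version of \cite{SF}, which asserts convergence in probability under \eqref{old} only, thus needs a further hypothesis. For pure death processes, the exact condition is \eqref{A}.

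\end{document}
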